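\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\begin{document}
\title[A Short Proof of the Homotopy Lifting Theorem]{A Short Proof of the Homotopy Lifting Theorem for Semiprojective C*-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Blackadar's Homotopy Lifting Theorem. The definition of
semiprojectivity directly lifts an initial segment of a homotopy. Applying this once, to all
possible starting points together, lifts the whole homotopy.
\end{abstract}

\maketitle

\section{Introduction}

For maps into an absolute neighborhood retract, the possibility of extension depends only on the
homotopy class. This is a consequence of the following classical result.

\begin{Thm} {\sc [Borsuk Homotopy Extension Theorem]} \cite{Borsuk}
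Suppose $Z$ is closed in a compact metrizable space $Y$, and $X$ is an absolute neighborhood
retract. Every continuous map from $(Y\times\{0\})\cup(Z\times[0,1])$ to $X$ has a continuous
extension to $Y\times[0,1]$.
\end{Thm}

Blackadar \cite[5.1]{BlackadarHLT} proved the corresponding theorem for semiprojective
C*-algebras, stated below as \ref{HLT}. He deduces it from a uniform perturbation theorem, which
says that a homomorphism close enough to a liftable one has a nearby lift. That theorem is proved
by contradiction from a partial lifting theorem with specified quotient, which in turn uses a
generalized Chinese Remainder Theorem. Oyetunbi and Tikuisis \cite[\S3]{OT} extend the result to
$\ell$-open algebras, again by way of uniform perturbation. A second approach comes from asymptotic
homomorphisms. Following work of Carri\'on and Schafhauser \cite{CSLifting}, Shulman \cite{Shulman}
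proved an asymptotic homotopy lifting theorem for all separable C*-algebras, using quasicentral
approximate units and a presentation of mapping cylinders by homogeneous relations. Bunke
\cite[3.7, 3.8]{Bunke} uses her theorem to obtain exact lifts for semiprojective morphisms.

The proof given here needs no perturbation theorem, generators, or approximate units. It has two
steps. The first (\ref{Short}) lifts a homotopy for a short time, and amounts to the definition of
semiprojectivity for one sequence of ideals. The second (\ref{HLT}) applies the first in a product
of copies of the given algebra, with one copy for each lift of each point of the homotopy. A single
length of time then works for every starting point, and finitely many short lifts can be joined
end to end.

Several ingredients have precedents. The algebra $E/J$ in \ref{Short} and the final concatenation
both occur in Blackadar's proof, and he also uses products to get uniformity
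\cite[4.1]{BlackadarHLT}. Applying semiprojectivity to a shrinking family of intervals is a
standard device (cf.\ \cite[2.1]{CSTopology}). In topology, short-time lifting is the defining
property of Gromov's microfibrations \cite{Gromov}, and treating all initial data at once is the
idea of Hurewicz's lifting functions \cite{Hurewicz}. Our contribution is the observation that
these ingredients suffice, so that the perturbation theory can be left out.

\section{Lifting Paths and Bounded Families}

Throughout, homomorphisms are *-homomorphisms, and ideals are closed and two-sided. Algebras need
not be unital. A {\em path} of homomorphisms $\phi_t$ is a family, indexed by a compact interval,
for which each function $t\mapsto\phi_t(a)$ is norm continuous. For a set $\Lambda$, we write
$\ell^\infty(\Lambda,B)$ for the C*-algebra of bounded functions from $\Lambda$ to $B$.

We record two standard facts.

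\begin{Prop}\label{Onto}
If $\pi:B\to Q$ is a surjective homomorphism of C*-algebras, then so are the induced maps
$C([0,1],B)\to C([0,1],Q)$ and $\ell^\infty(\Lambda,B)\to\ell^\infty(\Lambda,Q)$.
\end{Prop}

\begin{proof}
The first map has closed range, being a homomorphism of C*-algebras, and its range contains the
piecewise linear functions, which are dense. The second is onto because each $q\in Q$ has a
preimage of norm at most $\|q\|+1$.
\end{proof}

\section{Lifting for a Short Time}

We use the same definition as \cite{BlackadarHLT} (see also \cite{BlackadarShape}). A separable
C*-algebra $A$ is {\em semiprojective} if the following holds for every C*-algebra $E$, separable
or not, and all ideals $J_1\subseteq J_2\subseteq\cdots$ of $E$: with $J$ the closure of
$\bigcup_n J_n$, each homomorphism $A\to E/J$ lifts to a homomorphism $A\to E/J_n$ for some $n$.

A homotopy, together with a lift of its initial point, is a homomorphism into just such a quotient.

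\begin{Prop} {\sc [Short-Time Lifting]}\label{Short}
Let $A$ be semiprojective, $\pi:B\to Q$ a surjective homomorphism, $(\phi_t)_{0\leq t\leq1}$ a path
of homomorphisms $A\to Q$, and $\alpha:A\to B$ a homomorphism with $\pi\circ\alpha=\phi_0$. For
some integer $n\geq1$ there is a path $(\psi_t)_{0\leq t\leq1/n}$ of homomorphisms $A\to B$ with
$\psi_0=\alpha$ and $\pi\circ\psi_t=\phi_t$.
\end{Prop}

\begin{proof}
In $E=C([0,1],B)$ consider the ideals
$$J=\{f\in E: f(0)=0,\ \pi\circ f=0\},\qquad J_n=\{f\in J: f=0\text{ on }[0,1/n]\}.$$
The $J_n$ increase, and their union is dense in $J$, since $f\in J$ is the uniform limit of the
functions $t\mapsto f(\max(t-\frac1n,0))$.

For $a\in A$, let $\theta(a)$ be the set of all $f\in E$ satisfying
\begin{equation}\label{Coset}
f(0)=\alpha(a),\qquad \pi(f(t))=\phi_t(a)\quad(0\leq t\leq1).
\end{equation}
This set is nonempty: by \ref{Onto} there is a continuous lift $g$ of $t\mapsto\phi_t(a)$, and we
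may add to it the constant $\alpha(a)-g(0)\in\ker\pi$. Hence $\theta(a)$ is a coset of $J$. The
conditions (\ref{Coset}) respect linear combinations, products, and adjoints, so $\theta:A\to E/J$
is a homomorphism.

By semiprojectivity, $\theta$ lifts to a homomorphism $\psi:A\to E/J_n$ for some $n$. For
$t\leq1/n$, evaluation at $t$ vanishes on $J_n$, so composing it with $\psi$ gives a homomorphism
$\psi_t:A\to B$. If $f\in E$ represents $\psi(a)$, then $\psi_t(a)=f(t)$ and $f\in\theta(a)$. Thus
$\psi_t(a)$ is continuous in $t$, and (\ref{Coset}) gives $\psi_0=\alpha$ and
$\pi\circ\psi_t=\phi_t$.
\end{proof}

\section{The Homotopy Lifting Theorem}

If we simply repeated \ref{Short}, each time starting from the last lift obtained, the intervals
might shrink too quickly to reach $1$. We therefore apply it to all starting points simultaneously.

\begin{Thm} {\sc [Homotopy Lifting Theorem]} \cite[5.1]{BlackadarHLT}\label{HLT}
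Let $I$ be an ideal in a C*-algebra $B$, with quotient map $\pi$, and let $(\phi_t)_{0\leq t\leq1}$
be a path of homomorphisms from a semiprojective C*-algebra $A$ to $B/I$. Every homomorphism
$\bar\phi_0:A\to B$ with $\pi\circ\bar\phi_0=\phi_0$ is the initial point of a path
$(\bar\phi_t)_{0\leq t\leq1}$ of homomorphisms $A\to B$ with $\pi\circ\bar\phi_t=\phi_t$ for all $t$.
\end{Thm}

\begin{proof}
Put $\phi_t=\phi_1$ for $t>1$. Let $\Lambda$ be the set of pairs $(s,\beta)$, where $s\in[0,1]$ and
$\beta:A\to B$ is a homomorphism lifting $\phi_s$. Define homomorphisms
$\alpha:A\to\ell^\infty(\Lambda,B)$ and $\Phi_t:A\to\ell^\infty(\Lambda,B/I)$, $0\leq t\leq1$, by
$$\alpha(a)(s,\beta)=\beta(a),\qquad \Phi_t(a)(s,\beta)=\phi_{s+t}(a).$$
Then $\alpha$ lifts $\Phi_0$, and $(\Phi_t)$ is a path because each function $t\mapsto\phi_t(a)$ is
uniformly continuous. Apply \ref{Short} to the surjection
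$\ell^\infty(\Lambda,B)\to\ell^\infty(\Lambda,B/I)$. We get an $n$ and a path
$(\Psi_t)_{0\leq t\leq1/n}$ which starts at $\alpha$ and lifts $(\Phi_t)_{0\leq t\leq1/n}$.

For every $(s,\beta)\in\Lambda$, the $(s,\beta)$-coordinate of this path starts at $\beta$ and lifts
$(\phi_{s+t})_{0\leq t\leq1/n}$. So if the required path has been constructed on $[0,s]$, where
$s=k/n$ and $0\leq k<n$, then $(s,\bar\phi_s)\in\Lambda$, and the formula
$$\bar\phi_{s+t}(a)=\Psi_t(a)(s,\bar\phi_s)\qquad(0\leq t\leq1/n)$$
extends it to $[0,(k+1)/n]$. Starting from $\bar\phi_0$, we reach $1$ in $n$ steps.
\end{proof}

\section{Remarks on the Method}

The proof of \ref{HLT} uses nothing about $A$ except the conclusion of \ref{Short}. It therefore
also proves the following.

\begin{Cor}
An arbitrary C*-algebra $A$ satisfies the conclusion of \ref{HLT} for all quotient maps if and only
if it satisfies the conclusion of \ref{Short} for all surjections.
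\end{Cor}

The argument does not estimate the distance between lifts, so it does not replace the perturbation
theorem \cite[4.1]{BlackadarHLT} in its other applications. Nor does it give the results of
\cite{Bunke} for semiprojective morphisms $A_0\to A$. In that setting a short lift is defined only
on $A_0$, and its endpoint cannot serve as the starting point of the next step.

\begin{thebibliography}{CS23b}

\bibitem[Bla85]{BlackadarShape}
B.~Blackadar, {\em Shape theory for C*-algebras}, Math. Scand. {\bf 56} (1985), 249--275.

\bibitem[Bla16]{BlackadarHLT}
B.~Blackadar, {\em The homotopy lifting theorem for semiprojective C*-algebras}, Math. Scand.
{\bf 118} (2016), 291--302; arXiv:1207.1909.

\bibitem[Bor37]{Borsuk}
K.~Borsuk, {\em Sur les prolongements des transformations continues}, Fund. Math. {\bf 28} (1937),
99--110.

\bibitem[Bun26]{Bunke}
U.~Bunke, {\em Group completion of representation spaces and E-theory}, arXiv:2611.41291.

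\bibitem[CS23a]{CSTopology}
J.~R.~Carri\'on and C.~Schafhauser, {\em A topology on E-theory}, arXiv:2306.13757.

\bibitem[CS23b]{CSLifting}
J.~R.~Carri\'on and C.~Schafhauser, {\em An asymptotic homotopy lifting property},
arXiv:2311.06677.

\bibitem[Gro86]{Gromov}
M.~Gromov, {\em Partial Differential Relations}, Springer-Verlag, Berlin, 1986.

\bibitem[Hur55]{Hurewicz}
W.~Hurewicz, {\em On the concept of fiber space}, Proc. Nat. Acad. Sci. U.S.A. {\bf 41} (1955),
956--961.

\bibitem[OT23]{OT}
D.~Oyetunbi and A.~Tikuisis, {\em On $\ell$-open and $\ell$-closed C*-algebras}, arXiv:2310.15155.

\bibitem[Shu25]{Shulman}
T.~Shulman, {\em Homotopy lifting, asymptotic homomorphisms, and traces}, arXiv:2508.00125.

\end{thebibliography}

\end{document}
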